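\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lgk}{\operatorname{lgk}}

\begin{document}

\title[Periodic isotopy is undecidable]{Periodic isotopy of 3-periodic net embeddings is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two embedded 3-periodic nets are \emph{periodically isotopic} if one can be deformed into the other through periodic nets with straight noncrossing edges. We prove that this relation is undecidable for every crystallographic topology, including {\bf pcu}, {\bf dia} and {\bf srs}. Each such topology has a single embedding whose periodic isotopy class no algorithm can recognise, even among embeddings that are isotopic to it when edges may bend. The maximal symmetry attainable in a periodic isotopy class is not computable. Additionally, an isotopy may require a supercell whose size has no computable bound, which disproves a conjecture of Power, Baburin and Proserpio. The main tool is a rigidity theorem: a dense family of disjoint polygons, with edge lengths free to vary, can move only by nearly projective motions.
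\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Crystal frameworks and coordination polymers are described by periodic nets, and large databases list the underlying graphs of these nets \cite{rcsr}. Two structures with the same graph may nevertheless be entangled in different ways. To classify them one must be able to say when one embedding can be deformed into another, and one would like to represent each class by an embedding of maximal symmetry \cite{bab}.

A \emph{linear 3-periodic net} is a periodic arrangement of nodes in $\bR^3$ joined by noncrossing straight edges. Its underlying graph is its \emph{topology}. Power, Baburin and Proserpio \cite{pbp} call two such nets \emph{periodically isotopic} if they are joined by a continuous path of linear periodic nets with a continuously varying periodicity basis. Edge lengths may change, and the basis need not be primitive. They classified several families with small unit cells and defined maximal symmetry representatives. They also conjectured that enlarging the unit cell never creates new isotopies \cite[Remark 11.1]{pbp}, and they proved this for parallel copies of {\bf pcu}.

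Our main result is that no effective general classification exists, for any of the standard topologies. Let $G$ be a crystallographic net. In Theorem \ref{t:main} we construct an embedding $\N_*$ of $G$ and a computable sequence $\N_1,\N_2,\dots$ of embeddings of $G$ such that $\N_i$ is periodically isotopic to $\N_*$ exactly when the $i$th Turing machine halts. It follows that periodic isotopy has no complete computable invariant (Corollary \ref{c:undecidable}) and that the maximal symmetry of a class cannot be computed (Corollary \ref{c:symmetry}). It also follows that the conjecture fails for every such $G$, and that the necessary enlargement of the cell has no computable bound (Corollary \ref{c:amplify}). All the nets $\N_i$ become isotopic to $\N_*$ when each edge is divided into three, so the obstruction is invisible to knot theory.

For flexible edges the known results point the other way. Friedl, Munser, Quintanilha and Santos Rego \cite{fmqs} gave an algorithm for the equivalence of spatial graphs in the 3-sphere. Kotorii, Mahmoudi, Matsumoto and Yoshida \cite{kmmy} proved that links in the 3-torus with isotopic lifts to a finite cover are isotopic, which is the analogue of the conjecture for smooth links. Recent measures of entanglement for nets are also defined by isotopies within a unit cell \cite{ame}. That straight edges impose further restrictions was shown by Starbird \cite{sta} for a finite complex and by Calvo \cite{cal} for hexagonal trefoils. Universality theorems are known for linkages \cite{km}, including noncrossing ones \cite{abel}, but these use bars of fixed length.

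The difficulty in building a machine from a net is that nothing in it is rigid, since every node moves and every edge stretches. We overcome this with a bracing theorem (Theorem \ref{t:brace}). It shows that finitely many polygons can be held as still as we please, up to projective transformations, by weaving further disjoint polygons of the same length around them. Disjoint cycles of a fixed length are available in every 3-periodic graph, and this is why the results hold for every topology. Against the braced background we set up levers which carry out the steps of a word rewriting system. The supercell of an isotopy supplies the unbounded memory.

The paper is arranged as follows. Section \ref{s:terminology} gives terminology and Section \ref{s:bracing} states the bracing theorem. In Section \ref{s:gates} we express the word problem in terms of periodic systems of logical gates, and in Section \ref{s:model} we realise any such system by embeddings of any given topology. The main results are deduced in Section \ref{s:main}, and Section \ref{s:further} lists some open problems. The bracing theorem is proved in Appendix A and the combinatorial encoding is given in Appendix B.

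\section{Terminology}\label{s:terminology}

\subsection{Nets and isotopies}
A \emph{3-periodic graph} $(G,T)$ is a simple graph $G$ with a group $T\cong\bZ^3$ of automorphisms which acts freely and has finitely many orbits of vertices and edges. We assume throughout that $G$ is connected. It is a \emph{crystallographic net} if $T$ has finite index in $\Aut(G)$. This holds for {\bf pcu}, {\bf dia} and {\bf srs}, and whenever the barycentric placement has no node collisions \cite{del}.

A \emph{placement} of a graph is a map $p$ from its vertices to $\bR^3$, with edges represented by line segments. It is \emph{proper} if it is injective and distinct edges meet only at the image of a common vertex. A \emph{linear isotopy} is a family $p_t$, $0\le t\le1$, of proper placements in which each vertex moves continuously.

An \emph{embedding} of $G$ is the unlabelled set $\N$ of nodes and edges of a proper placement which is invariant under the translations of some basis $\ul a$, with finitely many orbits. We call $\ul a$ a \emph{periodicity basis}. The embedding is \emph{rational} if its nodes have rational coordinates. It is then specified by finite data, namely a basis and a repeating unit.

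\begin{defn}[{\cite[Definition 6.1]{pbp}}]
Embeddings $\N_0,\N_1$ of $G$ are \emph{periodically isotopic} if there is a linear isotopy $p_t$ from a placement with image $\N_0$ to one with image $\N_1$, and a continuous path $\ul a^t$ of right-handed bases with $\ul a^t$ a periodicity basis for the image of $p_t$.
\end{defn}

Translation by the $j$th vector of $\ul a^t$ induces an automorphism of $G$, and this does not depend on $t$. Indeed, the times at which it sends a given vertex to the various vertices form a countable partition of $[0,1]$ into closed sets, which is trivial by Sierpi\'nski's theorem.

The \emph{linear graph knot} $\lgk(\N,\ul a)$ is the image of $\N$ in the flat 3-torus determined by $\ul a$. For a common basis $\ul a$, the knots $\lgk(\N_0,\ul a)$ and $\lgk(\N_1,\ul a)$ are \emph{linearly isotopic} if there is a periodic isotopy with $\ul a^t=\ul a$ for all $t$. An \emph{amplification} replaces $\ul a$ by $k\cdot\ul a=(k_1a_1,k_2a_2,k_3a_3)$, for positive integers $k_j$. The conjecture of \cite{pbp} is that two graph knots are linearly isotopic if their amplifications by some $k$ are.

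The space group $\fS(\N)$ acts faithfully on $G$, and we call $[\Aut(G):\fS(\N)]$ the \emph{symmetry index} of $\N$. A \emph{maximal symmetry periodic isotope} is an embedding with the least symmetry index in its periodic isotopy class \cite[Section 7.2]{pbp}.

\subsection{Projective charts}\label{ss:charts}
For $x\in\bR^3$ write $\hat x=(x,1)$. A real $4\times4$ matrix $A$ with $\det A>0$ defines a \emph{chart} $\phi$. Its domain is the set of $x$ for which $A\hat x$ has positive last coordinate, and $\phi(x)$ is the point $y$ for which $\hat y$ is a multiple of $A\hat x$. A path of charts means a continuous path of such matrices.

The domain of a chart is convex, and there the chart is injective and takes segments to segments. For oriented segments $e=[x,y]$ and $f=[x',y']$ put
\[
D(e,f)=\det(y-x,\;y'-x',\;x'-x).
\]
This vanishes exactly when $e$ and $f$ are coplanar, and charts preserve its sign.

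We shall use the following observation twice. If $\phi_t$ and $x_t$ are continuous paths, and $\phi_t(x_t)$ is defined and bounded for $t<t_0$, then it is defined at $t_0$. This is because $A_{t_0}\hat x_{t_0}$ is a nonzero vector whose direction is a limit of the directions of vectors $\hat y$ with $y$ bounded.

\section{Bracing by polygons}\label{s:bracing}

A \emph{$g$-gon} is a placement of the cycle of length $g$ in which no two consecutive edges are collinear. We regard a finite family of $g$-gons as a placement, possibly improper, of a disjoint union of cycles. The distance between two placements is the greatest distance between corresponding nodes.

\begin{thm}\label{t:brace}
Let $g\ge3$, let $\Omega\subseteq\bR^3$ be open and connected, let $\S$ be a finite family of $g$-gons in $\Omega$, and let $\delta_0>0$. Then there are a finite family $\B\supseteq\S$ of $g$-gons, with each new member contained in a ball in $\Omega$, and a number $\theta>0$, which have the following property. For every linear isotopy $p_t$ with $p_0$ within $\theta$ of $\B$ there is a path of charts $\phi_t$, starting at the identity, such that $\phi_t(p_t(u))$ is defined and
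\[
|\phi_t(p_t(u))-p_0(u)|<\delta_0
\]
for all nodes $u$ and all $t$.
\end{thm}

The proof is given in Appendix A, and the idea is as follows. We make the edges of $\B$ so dense that every line through a certain region is nearly one of them. At the first moment when some node has moved by a small amount $\delta$, the noncrossing condition forces the displacements of nearly incident edges to agree. They are therefore approximately given by one vector field which carries lines to lines. Such a field is projective, and it can be absorbed in the chart. First-order inequalities at crossings of lines appear earlier in Whiteley's work on weavings \cite{whi}.

\section{Periodic words and gate systems}\label{s:gates}

\subsection{Periodic words}
We use Post's theorem \cite{post} in the following form (see also \cite[Chapter 12]{rot}). There are a finite alphabet $\Lambda$, a finite set of relations $u=v$ between words, a word $w_*$ and a computable sequence of words $w_i$, such that $w_*$ can be derived from $w_i$ by the relations if and only if the $i$th Turing machine halts.

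Adjoin letters $\square,\#,\star$ to $\Lambda$ and consider these reversible, length preserving rules.
\medskip

(R1) $a\square\leftrightarrow\square a$, for $a\in\Lambda\cup\{\#\}$.

(R2) $u\leftrightarrow v\,\square^{|u|-|v|}$, for each relation $u=v$, written with $|u|\ge|v|$.

(R3) $\#w_*\#\leftrightarrow\star^{|w_*|+2}$.

(R4) $\star a\leftrightarrow\star\star$, for each letter $a\ne\star$.
\medskip

An \emph{$n$-move} on a bi-infinite word of period $n$ applies one rule in a family of disjoint windows spaced $n$ apart. Words are \emph{$n$-equivalent} if they are joined by finitely many $n$-moves. Periods need not be least periods.

\begin{lem}\label{l:words}
Let $m\ge1$, and let $\omega_i$ be the periodic repetition of $\#w_i\square^m$, with period $n_i=|w_i|+m+1$.

(i) If the $i$th machine halts then $\omega_i$ is $kn_i$-equivalent to the constant word $\star^\infty$ for all large $k$.

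(ii) If $\omega_i$ is $n$-equivalent to a word of period $m$ then $w_*$ can be derived from $w_i$ through words of length at most $n$.
\end{lem}

\begin{proof}
(i) A period of length $kn_i$ contains $km$ blanks $\square$, which move freely by (R1). For large $k$ there are enough of them to turn one copy of $w_i$ into $w_*$ by (R2). Now apply (R3) and sweep through the period with (R4).

(ii) Until a $\star$ appears only (R1) and (R2) are used, and the density of $\#$ remains $1/n_i$. Since $0<1/n_i<1/m$, no word of period $m$ is reached in this time. So a $\star$ appears, and it first does so by (R3). Up to that moment each word between consecutive letters $\#$, with blanks deleted, has been derived from $w_i$ through words of length less than $n$. One of these words is then $w_*$.
\end{proof}

\subsection{Gate systems}
Consider real variables $x_{a,k}$, where $a$ ranges over a finite set and $k\in\bZ$. A \emph{literal} is an expression $\pm x_{a,k}$, and it is \emph{true} if its value is strictly positive. A \emph{clause} is a finite list of literals. A \emph{solution} of a set of clauses is an assignment of values which makes some literal in each clause true. It is \emph{Boolean} if all the values are $\pm1$.

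\begin{eg}
Take the clauses $(x_k,-x_k,x_{k+1},-x_{k+1})$, $k\in\bZ$. They say that two neighbouring variables cannot vanish together. The constant solutions $+1$ and $-1$ are not joined by a path of solutions of period 1. They are joined by a path of period 2, in which the even and odd variables take turns. This is the simplest way in which a supercell can help.
\end{eg}

\begin{defn}
A \emph{gate} is a clause with three positions, in which literals may be repeated. A \emph{gate system} $\Psi$ consists of finitely many gates and all their shifts in $k$. A \emph{state} of $\Psi$ is a Boolean solution together with a \emph{pointer} for each gate, which selects a position holding a true literal.

An \emph{$n$-step} changes a state of period $n$ in one of two ways. Either it flips a variable none of whose literals is selected by a pointer, or it moves a pointer to an adjacent position ($1\leftrightarrow2$ or $2\leftrightarrow3$) holding a true literal. The change is made simultaneously at all shifts by multiples of $n$.
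\end{defn}

\begin{prop}\label{p:gates}
There are a gate system $\Psi$, an integer $n_0$, and a shift-invariant rule of finite range assigning a state $\sigma(\omega)$ to each bi-infinite word $\omega$, with the following properties.

(i) If $n\ge n_0$ and $\omega,\omega'$ are $n$-equivalent then $\sigma(\omega)$ and $\sigma(\omega')$ are joined by finitely many $n$-steps.

(ii) Let $x(t)$, $0\le t\le1$, be a continuous path of solutions of period $n$. If $x(0)$ has the signs of $\sigma(\omega)$ and $x(1)$ has period $m$, then $\omega$ is $n$-equivalent to a word of period $m$.
\end{prop}

The proof is in Appendix B. Rewriting systems were used to encode reconfiguration problems by Wrochna \cite{wro}, and the restriction on pointers resembles that of the protected OR gates of Hearn and Demaine \cite{hd}.

\section{Model nets for gate systems}\label{s:model}

Write $b_1,b_2,b_3$ for the standard basis. The \emph{trisection} of a net is obtained by adding two nodes to each edge, dividing it into equal parts.

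\begin{thm}\label{t:model}
Let $(G,T)$ be a connected 3-periodic graph and let $\Psi$ be a gate system. There are a finite index subgroup $T'\subseteq T$, with basis $\tau_1,\tau_2,\tau_3$, and proper rational placements $p_\sigma$ of $G$, indexed by the states of $\Psi$, with the following properties.

(i) The placement $p_\sigma$ is obtained from $\sigma$ by a finite table. If $\sigma$ has period $n$ then $\tau_1^n,\tau_2,\tau_3$ act on $p_\sigma$ as the translations by $nb_1,b_2,b_3$.

(ii) If $\sigma,\sigma'$ differ by an $n$-step then $p_\sigma,p_{\sigma'}$ are joined by a linear isotopy with constant periodicity basis $(nb_1,b_2,b_3)$.

(iii) For any two states of period $n$ the trisections of the placements are joined by such an isotopy.

(iv) There are oriented edges $e_a,f_a$ of $G$ such that, for every linear isotopy $p_t$ with $p_0=p_\sigma$, the values
\[
x_{a,k}(t)=D\big(p_t(\tau_1^ke_a),\,p_t(\tau_1^kf_a)\big)
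\]
form a solution of $\Psi$ for every $t$, and $x(0)$ has the signs of $\sigma$.
\end{thm}

The proof occupies the rest of this section. We choose in turn a skeleton, a small number $\eta$, a smaller number $\eps$, a bracing family, the subgroup $T'$ and a final perturbation. All the geometric choices are $\bZ^3$-periodic.

\subsection{The skeleton}
Since $\bZ^3$ cannot act freely on a tree, $G$ contains a cycle $C$, of length $g$ say. Fix an edge $yv$ of $C$, and let $H$ be the subgraph of $G$ induced on the vertices of $C$ and the neighbours of $v$.

A \emph{lever} is a placed copy of $H$. Its \emph{tip} is $v$ and its \emph{needle} is the edge $[y,v]$. Each lever also has an extra point, its \emph{apex}, joined by \emph{auxiliary segments} to all its nodes except the tip.

Each row $\bZ\times\{(k_2,k_3)\}$ of cells carries a copy of $\Psi$. In it we use one lever for each variable, one for each gate, and one, called a \emph{wire}, for each position of each gate. The needle of a wire is to cross the needle of its gate and the needle of the variable in that position. These crossing points are the \emph{ports}. A \emph{normal} at a port is a nonzero vector orthogonal to both needles.

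\begin{lem}\label{l:skeleton}
The levers can be placed $\bZ^3$-periodically so that the following hold.

(i) Edges and auxiliary segments meet only at common endpoints and at ports, and no two that meet are collinear. A port is interior to both its needles, and the two ports of a wire are interior to its two outer thirds.

(ii) The two normals of a wire are independent, and the three normals of a gate are pairwise independent.

(iii) There is a point $o$ such that the segments $[o,o+k]$, $k\in\{-1,0,1\}^3$, miss the union $\Sigma$ of the edges of the levers.
\end{lem}

\begin{proof}
We make the choices one orbit at a time, each avoiding countably many proper algebraic conditions. Call a direction irrational if it is parallel to no nonzero vector of $\bZ^3$. First choose the needles of variables and gates with irrational directions, so that needles in different orbits lie on skew lines.

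A wire must meet two skew lines $\ell,\ell'$. No third line is coplanar with all their transversals. Indeed, such a line would lie in the plane spanned by $\ell'$ and $x$ for each point $x\in\ell$ not on it, and so would be $\ell'$. Thus the line through generic interior points of the two needles is skew to every other line chosen so far. Its direction is irrational, so it misses its own translates. Its two normals are independent because $\ell,\ell'$ are skew. The plane it spans with the gate needle turns as the point on the variable needle varies, so we can arrange (ii). Take for the needle of the wire a segment of this line extending slightly beyond both ports.

Now add the remaining nodes and the apexes one at a time, keeping the differences between points of a lever irrational. The segments joining a new point to earlier points of its lever, and their translates, violate (i) only if the new point lies in one of countably many planes. The same applies to $o$ and (iii).
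\end{proof}

\subsection{Admissible configurations}\label{ss:admissible}
For a needle $e=[y,v]$ let $e^\perp$ be the plane of vectors orthogonal to it. To give the lever the \emph{setting} $\xi\in e^\perp$ is to move its tip to $v+\eps\xi$, keeping the other nodes fixed. At a port $y+\lambda(v-y)$ with normal $\nn$, the \emph{reading} of $\xi$ is $\lambda\,\nn\cdot\xi$. The two needles at a port use the same normal, and the signed gap between them is a nonzero constant times
\[
\eps\,\big(\text{difference of the readings}+O(\eps)\big).
\]
We now scale the normals and specify the \emph{allowed} settings.
\medskip

\emph{Variables.} Choose $\zeta\in e^\perp$ orthogonal to none of the normals on $e$. The allowed settings are $s\zeta$ with $|s|\le3$. Scale each normal so that the reading is $l=s$ or $l=-s$, according to the sign of the literal concerned.

\emph{Gates.} By Lemma \ref{l:skeleton}(ii) we can scale the three normals so that the readings satisfy $\alpha_1+\alpha_2+\alpha_3=0$. The allowed settings form the polygonal arc through
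\[
(4,-2,-2),\quad(4,4,-8),\quad(-2,4,-2),\quad(-8,4,4),\quad(-2,-2,4).
\]
Note that $\max_j\alpha_j=4$ along this arc.

\emph{Wires.} The readings $\beta$ at the gate port and $\gamma$ at the variable port are coordinates on $e^\perp$. The allowed settings are
\[
(\beta,\gamma)=(r+\tfrac54,\;r-\tfrac14),\qquad |r|\le3.
\]

A configuration of allowed settings is \emph{admissible} if each wire satisfies
\begin{equation}\label{e:adm}
\alpha_j-1\le r\le l,
\end{equation}
where $\alpha_j$ and $l$ are the readings of the two needles that it crosses. In this case $\beta-\alpha_j\ge\frac14$ and $l-\gamma\ge\frac14$. So for small $\eps$ the levers and auxiliary segments have no crossings in any admissible configuration.

A state $\sigma$ determines an admissible configuration. Put $s=\pm3$ according to the value of the variable, put $r=l$, and put a gate at the first, third or fifth point of its arc according as its pointer is 1, 2 or 3.

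Each $n$-step is realised by a path of admissible configurations with $r=l$ throughout. When a variable flips, every gate reading concerned is $-2$ and \eqref{e:adm} holds for all $l\in[-3,3]$. When a pointer moves, two of the gate's literals have $l=3$ and the remaining gate reading is at most $-2$.

Let $W$ be the union of the edges of all the levers over all their allowed settings. It is a closed periodic set within $O(\eps)$ of $\Sigma$. Let $\Omega$ be the component of its complement which contains $o$. For small $\eps$ this component contains the segments $[o,o+k]$, and so it is periodic.

\subsection{Fences and posts}
Let $e$ be an edge of the cycle $C$ of a lever, oriented so that it does not start at the tip. Let $x_\lambda$ be the point with parameter $\lambda\in(0,1)$ on $e$ in the skeleton, and put $\Pi_\lambda=x_\lambda+e^\perp$. For a convex polygon $Q\subset e^\perp$, the \emph{$Q$-fence} at $\lambda$ consists of the sides of $x_\lambda+\eps\lambda Q$, each prolonged at both ends by a small fixed fraction of its length.

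Choose $R$ greater than the length of every allowed setting, and let $Q_R$ denote a square of half-width $R$ centred at $0$. We use the following, all at distinct points which are not ports. Except in (F2) the parameters $\lambda$ lie in $[\frac13,\frac23]$ and are chosen before $\eta$.
\medskip

(F1) Each cycle edge has two $Q_R$-fences.

(F2) Each needle has a $Q_R$-fence at $\lambda=\eta$.

(F3) Each needle has one more $Q$-fence. For a variable, $Q$ is the rectangle $\{s\zeta+s'\zeta':|s|\le4,\ |s'|\le\eta\}$, where $\zeta'\in e^\perp$ is a unit vector orthogonal to $\zeta$. For a wire, $Q$ lies in the half-plane $\beta-\gamma\le2$ and contains the allowed settings in its interior. For a gate, $Q$ is the triangle $\max_j\alpha_j\le3$, and the prolonged sides stay in the region $\max_j\alpha_j<4$.

(F4) Each variable needle has a \emph{gauge}, which is a segment $[x_\lambda+\eps\zeta',\,x_\lambda+2\eps\zeta']$.
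\medskip

Thus a gate needle passes outside its triangle, and in all other cases the edge passes inside its fence. We refer to gauges and to sides of fences as \emph{posts}.

For small $\eps$ all posts and apexes lie in $\Omega$. To see this, take a small disc in $\Pi_\lambda$, independent of $\eps$, which meets $\Sigma$ only at its centre $x_\lambda$. The complement of $\Sigma$ is connected, so we can join the rim of each such disc, and each apex, to $o$ by a fixed path missing $\Sigma$. These paths miss $W$ for small $\eps$. On a needle, the intersection of $W$ with the disc is a polygonal arc disjoint from the posts. On any other edge it lies strictly inside the square fence. In both cases each post can be joined to the rim without meeting $W$.

Complete each post to a $g$-gon lying in a convex open subset of $\Omega$. The levers \emph{belonging to} a gate are its own, its three wires and those of its variables. Let $\S$ be the finite family of post polygons of the levers belonging to the gates of one cell. Apply Theorem \ref{t:brace}, with $\delta_0=\eps^2$, to obtain $\B$ and $\theta$. We may assume that $\theta\le\eps^2$.

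\subsection{Completing the net}
The \emph{pieces} are the levers, the post polygons and the translates of the members of $\B\setminus\S$. There are finitely many up to translation. Each polygon piece lies in a convex open subset of $\Omega$, in which we choose an apex for it. Take a representative $P_j$ of each class of pieces, and a polygonal path $z_j^1,\dots,z_j^M$ in $\Omega$ from its apex to $o$. By repeating points we may use the same $M$ for all $j$.

Label the vertices of $G$ by pairs $(u,k)$, where $u$ is an orbit representative and $k\in\bZ^3\cong T$. For a large integer $L$ put $T'=LT$, with basis $\tau_1,\tau_2,\tau_3$, and let the \emph{box} be the set of vertices with $k\in\{0,\dots,L-1\}^3$. We take $L$ so large that the quotient graph $G/T'$ is simple and edges join only equal or neighbouring translates of the box. We also require the box to contain translates $V_j$ of the vertex set of $H$ or $C$, one for each $P_j$, with disjoint $(M+1)$-neighbourhoods inside the box.

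Place $V_j$ at the nodes of $P_j$. Place the vertices at graph distance $d$ from $V_j$ at $z_j^d$, for $1\le d\le M$, and place all other vertices of the box at $o$. Extend periodically, with $\tau_j$ acting as translation by $b_j$. Every neighbour of a tip belongs to its lever. So each edge of $G$ is now an edge of a lever, an auxiliary segment, or a possibly degenerate segment in $\Omega$. It follows that in each admissible configuration an edge at a tip meets other edges only at common vertices. By compactness this persists when all nodes are displaced by a sufficiently small amount.

The remaining edges may still collide with each other. We separate them by a generic rational periodic perturbation, of size less than $\theta$, of the nodes which are not tips. This is possible because $G/T'$ is simple. Two edges with no vertex orbit in common are generically skew. Edges $[u,u']$ and $[u+k,u'']$ with one orbit in common are generically skew if $k\ne0$, and not collinear if $k=0$. Two edges with both orbits in common are translates, and are generically disjoint. Only finitely many pairs have to be considered, so rational choices exist.

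Finally, the configurations given by states use finitely many positions for each class of tips. Replace these by rational points within $\theta$ of them, close enough to keep the placements proper. This defines $p_\sigma$. Part (i) of Theorem \ref{t:model} is clear, and (ii) follows from Section \ref{ss:admissible}.

For (iii), let a trisected wire have two parameters $r',r''\in[-3,3]$. The third containing the gate port is placed as in the setting $r'$, and the third containing the variable port as in the setting $r''$. The middle third joins them. It lies in the triangle swept out by the needle, which is part of $W$, and it is away from all ports. So the configuration is proper provided that $\alpha_j-1\le r'$ and $r''\le l$. We take the perturbations above small enough to preserve this compact family of configurations as well. From any state we can raise every $r'$ to $3$ and lower every $r''$ to $-3$. After this the variables and gates move freely through their allowed settings, and (iii) follows.

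\subsection{Arbitrary isotopies}
It remains to prove (iv). For the variable $x_{a,0}$ in the row $k_2=k_3=0$, let $e_a$ be the needle and $f_a$ the gauge, oriented so that $D(e_a,f_a)>0$ when $s=3$. Then $x(0)$ has the signs of $\sigma$.

Let $p_t$ be any linear isotopy with $p_0=p_\sigma$, and fix a gate. Theorem \ref{t:brace}, applied to the appropriate translate of $\B$, gives charts $\phi_t$. We view the levers belonging to the gate in these charts, where the endpoints of their posts stay within $2\eps^2$ of their unperturbed positions.

Let $K>R+1$ be a constant to be specified. Suppose that for $t\le t_0$ all the nodes of the cycles of these levers are in the domain of $\phi_t$, and are within $2K\eps$ of their positions in the skeleton. The line of a cycle edge $e$ then meets $\Pi_\lambda$ at a point $x_\lambda+\eps X_e(\lambda)$, where $X_e$ is a bounded affine function of $\lambda$ with values in $e^\perp$.

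Consider a post $f$ of $e$. Its unperturbed line is $x_\lambda+\eps\{h=0\}$ for an affine function $h$ on $e^\perp$. It has length of order $\eps$ and its endpoints have moved by $O(\eps^2)$. Therefore
\begin{equation}\label{e:post}
D(e,f)=c_f\,\eps^2\big(h(X_e(\lambda))+O(\eps)\big)
\end{equation}
for a constant $c_f\ne0$.

For the sides of a $Q$-fence choose the functions $h$ to be positive inside $\lambda Q$. We claim that the statement
\begin{equation}\label{e:inside}
D(e,f)/c_f>0\quad\text{for every side $f$ of the fence}
\end{equation}
holds either for all $t\le t_0$ or for none. Otherwise there is a time when all these numbers are nonnegative and one, for the side $f$ say, is zero. By \eqref{e:post}, $X_e(\lambda)$ is then within $O(\eps)$ of the corresponding side of $\lambda Q$. The segments $e$ and $f$ are coplanar and not parallel, and since the side was prolonged their lines meet at a point interior to both. This contradicts properness.

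At $t=0$ statement \eqref{e:inside} fails for the triangle of the gate and holds for all the other fences. For those others, then, $X_e(\lambda)$ stays within $O(\eps)$ of $\lambda Q$. For small $\eps$ the fences (F1) now bound $X_e$ on $[0,1]$ by a constant which depends only on the skeleton, $R$ and the parameters of these fences. Consecutive edges of a cycle are not collinear, so each node is within $K\eps$ of its position in the skeleton, if $K$ is chosen large in terms of the same data. Thus the bound $2K\eps$ implies the bound $K\eps$. By continuity and the observation in Section \ref{ss:charts}, the bound holds for all $t\in[0,1]$.

For a needle, (F1) and (F2) give $X_e(0)=O(\eta)+O(\eps)$. Hence
\[
X_e(\lambda)=\lambda\xi+O(\eta)+O(\eps),\qquad\text{where }\xi=X_e(1)-X_e(0).
\]
Here and below the constant in $O(\eta)$ is independent of $\eta$ and $\eps$. We write $a\lesssim b$ for $a\le b+O(\eta)+O(\eps)$, and we now use $\alpha_j,\beta,\gamma,l$ for the readings of these vectors $\xi$.

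At a port the determinant of the two needles cannot vanish, since they would then cross. Its sign is therefore constant, which gives $\alpha_j\lesssim\beta$ and $\gamma\lesssim l$ for each wire. The fence (F3) of the wire gives $\beta\lesssim\gamma+2$. Since \eqref{e:inside} fails for the triangle, at each time there is a $j$ with $3\lesssim\alpha_j$. For the wire in position $j$ we obtain
\[
3\lesssim\alpha_j\lesssim\beta\lesssim\gamma+2\lesssim l+2,
\qquad\text{so that}\qquad 1\lesssim l .
\]
By the rectangle (F3), the variable needle has $\xi=s\zeta+O(\eta)+O(\eps)$ for some $s$, and $l=\pm s+O(\eta)+O(\eps)$ with the sign of the literal. So $\pm s>\frac12$ if $\eta$, and then $\eps$, are small enough. By \eqref{e:post} the determinant of this needle with its gauge has the sign of $s$. Charts preserve this sign, so the $j$th literal of the gate is true for $x(t)$.

There are finitely many gates up to translation, so one choice of $\eta$ and $\eps$ serves for all. This completes the proof of Theorem \ref{t:model}.\qed

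\section{Undecidability, maximal symmetry and supercells}\label{s:main}

\begin{thm}\label{t:main}
Let $G$ be a connected crystallographic net. There are an integer $c$, a rational embedding $\N_*$ of $G$, and a computable sequence of rational embeddings $\N_i$ of $G$, with periodicity bases $\ul a_i$ common to $\N_i$ and $\N_*$, such that the following are equivalent.
\medskip

(i) The $i$th Turing machine halts.

(ii) For some $k$ the graph knots $\lgk(\N_i,k\cdot\ul a_i)$ and $\lgk(\N_*,k\cdot\ul a_i)$ are linearly isotopic.

(iii) $\N_i$ is periodically isotopic to $\N_*$.

(iv) $\N_i$ is periodically isotopic to an embedding with symmetry index at most $c$.
\medskip

\noindent Moreover, for every $i$ the trisections of $\N_i$ and $\N_*$ are periodically isotopic, with the constant basis $\ul a_i$.
\end{thm}

\begin{proof}
Apply Theorem \ref{t:model} to the gate system of Proposition \ref{p:gates}. Put $c=[\Aut(G):T']$ and $m=2\,(c!)$, and use this $m$ in Lemma \ref{l:words}. Let $\N_*$ and $\N_i$ be the nets given by the states $\sigma(\star^\infty)$ and $\sigma(\omega_i)$, and let $\ul a_i=(n_ib_1,b_2,b_3)$. The sequence is computable because the table is finite and does not depend on $i$. The last assertion is Theorem \ref{t:model}(iii).

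That (i) implies (ii) follows from Lemma \ref{l:words}(i), Proposition \ref{p:gates}(i) and Theorem \ref{t:model}(ii). Plainly (ii) implies (iii). The space group of $\N_*$ contains $T'$, so (iii) implies (iv).

Assume (iv), and label the isotopy so that $p_0=p_{\sigma(\omega_i)}$. The lattices generated by $\ul a^0$ and $\ul a_i$ both have finite index in the translation group of $\N_i$. So the first contains $nb_1$ for some multiple $n$ of $n_i$, and $\tau_1^n$ acts as a translation on every $p_t$. The solutions $x(t)$ of Theorem \ref{t:model}(iv) therefore have period $n$.

The space group of the final net is identified by $p_1$ with a subgroup of $\Aut(G)$ of index at most $c$. Such a subgroup contains $\tau_1^j$ for some $1\le j\le c$. Hence $\tau_1^m$ acts on $p_1$ as the square of an isometry, which preserves determinants. So $x(1)$ has period $m$. By Proposition \ref{p:gates}(ii) and Lemma \ref{l:words}(ii),
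\begin{equation}\label{e:bound}
\text{$w_*$ can be derived from $w_i$ through words of length at most $n$.}
\end{equation}
In particular (i) holds.
\end{proof}

\begin{cor}\label{c:undecidable}
For every connected crystallographic net $G$, the set of rational embeddings of $G$ which are periodically isotopic to $\N_*$ is $\Sigma_1$-complete, that is, many-one equivalent to the halting problem. In particular no computable invariant classifies the embeddings of $G$ up to periodic isotopy.
\end{cor}

\begin{proof}
In view of the theorem it suffices to show that periodic isotopy of rational nets is recursively enumerable. Applying a path of linear maps, we may keep the basis of an isotopy constant, so that it ends at the image of the second net under a rational matrix of positive determinant. For a fixed basis and labelled quotient graph the proper placements form an open subset of a Euclidean space. So the isotopy can be replaced by a polygonal path with rational corners. Along a given such path only finitely many pairs of edges, up to translation, can meet, and properness can be checked by Tarski's decision procedure. We can therefore search through all bases and paths.
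\end{proof}

\begin{cor}\label{c:symmetry}
For every connected crystallographic net $G$, no algorithm computes, from a rational embedding of $G$, the symmetry index of its maximal symmetry periodic isotopes.
\end{cor}

\begin{proof}
Such an algorithm would decide condition (iv) of Theorem \ref{t:main}.
\end{proof}

\begin{cor}\label{c:amplify}
Let $G$ be a connected crystallographic net and let $F$ be a computable function. For some $i$ the graph knots $\lgk(\N_i,k\cdot\ul a_i)$ and $\lgk(\N_*,k\cdot\ul a_i)$ are linearly isotopic for some $k$, but for no $k$ with $k_1\le F(i)$. In particular there are linear graph knots with topology $G$ which are not linearly isotopic but have linearly isotopic amplifications.
\end{cor}

\begin{proof}
An isotopy for a given $k$ yields \eqref{e:bound} with $n=k_1n_i$. If the assertion failed then we could decide whether the $i$th machine halts by searching through the words of length at most $F(i)n_i$. For the last statement take $F=1$.
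\end{proof}

\section{Further directions}\label{s:further}

The net $\N_*$ is heavily self-entangled and has a very large unit cell. We have not determined whether one can decide if an embedding of {\bf pcu}, say, is periodically isotopic to the standard one. This is the problem of recognising self-entanglement in the sense of \cite[Section 2.2]{pbp}. Our bracing families can never be undone, so a different mechanism would be needed.

Theorem \ref{t:model} holds for every connected 3-periodic graph. The crystallographic hypothesis is used only to control the relabelling of vertices at the end of an isotopy, and it would be interesting to remove it.

The classifications in \cite{pbp} concern small quotient graphs, whereas the cells of the nets $\N_i$ grow with $i$. It is natural to ask for the smallest cell, for a given topology, at which amplification creates a new isotopy. It is also natural to look for geometric conditions, satisfied by the nets of real materials, under which it never does.

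\section{Appendix A}

{\bf The proof of Theorem \ref{t:brace}.}

\begin{proof}
\emph{A compact family of polygons.} Say that five points form a \emph{frame} if the last is interior to a nondegenerate tetrahedron spanned by the other four. By adding $g$-gons in a small ball in $\Omega$ we may assume that five nodes $a_0,\dots,a_4$ of $\S$ form a frame. We may also assume that two members of $\S$ are disjoint simple polygons, with nonzero linking number, in the interior of its tetrahedron.

For an open ball $B$ write $jB$ for the concentric ball with $j$ times the radius. Choose finitely many balls $B$, with connected union and with $6B\subseteq\Omega$, so that each edge of $\S$ meets one of them.

Fix one of these balls. For a line meeting $\overline B$, take its chord in $\overline{5B}$ and complete this to a $g$-gon with $g-2$ nodes in $2B$. The same $g-2$ nodes serve for all nearby lines, and the set of lines meeting $\overline B$ is compact. So we obtain a compact family of $g$-gons in which every such chord occurs as an edge. Let $\C$ be the union of $\S$ and these families. Note that every edge of every member of $\C$ meets one of the balls $3B$.

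For $\delta>0$ let $\B_\delta\supseteq\S$ be a finite $\delta^2$-dense subset of $\C$.
\medskip

\noindent{\bf Claim.} \emph{For all small $\delta$ there is no linear isotopy $q_t$ such that $q_0$ is within $\delta^2$ of $\B_\delta$, the nodes $a_0,\dots,a_4$ do not move, and $\max_u|q_t(u)-q_0(u)|\le\delta$ for all $t$, with equality at $t=1$.}
\medskip

Suppose that such isotopies exist for a sequence $\delta\to0$. Decorate each node $u$ of each polygon of $q_0$ with the vector $(q_1(u)-q_0(u))/\delta$. The decorated polygons form a finite subset of a fixed compact space. Along a subsequence these subsets converge in the Hausdorff metric to a compact set $\E$, whose underlying polygons are exactly the members of $\C$. All the vectors in $\E$ have length at most 1, and some have length 1.

A \emph{marked edge} $(e,X)$ is an edge $e$ of a member of $\E$, with the affine vector field $X$ on $e$ which interpolates the vectors at its ends.
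\medskip

\emph{The crossing inequality.} Suppose that edges $e_\delta,h_\delta$ of $q_0$ converge, with their decorations, to marked edges $(e,X),(h,Z)$ which are not parallel and have a common interior point $x$. Let $\nn$ be a unit normal to both. Suppose that the signed gap from $h_\delta$ to $e_\delta$, measured along their common normal close to $\nn$, is positive and $o(\delta)$. The gap cannot vanish during the isotopy, for the edges would then cross near $x$. At $t=1$ it equals $\delta\,\nn\cdot(X(x)-Z(x))+o(\delta)$. Therefore
\begin{equation}\label{e:cross}
\nn\cdot X(x)\ge\nn\cdot Z(x).
\end{equation}

\emph{Marked edges agree where they meet.} Let $(e,X),(f,Y)$ be nonparallel marked edges with a common interior point $x\in3B$, and suppose that the line of $f$ meets $B$. We show that
\begin{equation}\label{e:agree}
\nn\cdot X(x)=\nn\cdot Y(x)
\end{equation}
for a unit normal $\nn$ to both.

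Let $d_e,d_f$ be their directions, and put $x'=x+\kappa s\,d_e$ and $y'=x+s\,d_f$. If $\kappa>0$ is small and fixed then, for all small $s>0$, the line $x'y'$ meets $B$. It is orthogonal to $\nn$ and parallel to neither edge. Take edges $e_\delta,f_\delta$ converging to the two marked edges, and points $x'_\delta,y'_\delta$ on them converging to $x',y'$. The line through
\[
x'_\delta-\delta^{3/2}\nn\qquad\text{and}\qquad y'_\delta+\delta^{3/2}\nn
\]
meets $B$ for small $\delta$. So $q_0$ has an edge $h_\delta$ within $2\delta^2$ of its chord in $\overline{5B}$. The gaps from $h_\delta$ to $e_\delta$ and from $f_\delta$ to $h_\delta$ are both $\delta^{3/2}(1+o(1))$. Pass to a subsequence along which $h_\delta$ converges to a marked edge $(h,Z)$. By \eqref{e:cross},
\[
\nn\cdot X(x')\ge\nn\cdot Z(x'),\qquad \nn\cdot Z(y')\ge\nn\cdot Y(y').
\]
The chord $h$ has length bounded below and $|Z|\le1$, so $Z(x')-Z(y')=O(s)$. Letting $s\to0$ gives $\nn\cdot X(x)\ge\nn\cdot Y(x)$. Replacing $\nn$ by $-\nn$ gives \eqref{e:agree}.
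\medskip

\emph{A common vector field.} For $x\in3B$ choose three marked chords $(e_j,X_j)$ through $x$, with independent directions $d_j$, whose lines meet $B$. By \eqref{e:agree} there is a unique vector $V(x)$ with
\[
(d_i\times d_j)\cdot V(x)=(d_i\times d_j)\cdot X_i(x)\qquad(i\ne j),
\]
and then $X_j(x)-V(x)$ is parallel to $d_j$. Let $(e,X)$ be any marked edge with $x$ in its interior. The vectors $d_e\times d_j$ span $e^\perp$, so \eqref{e:agree} shows that
\begin{equation}\label{e:V}
X(x)-V(x)\text{ is parallel to }e.
\end{equation}
This property determines $V(x)$, so $V$ is well defined on the union of the balls $3B$.

On $B$ every line carries a marked chord. Each coordinate of $V(x)$ is thus a coordinate of $X(x)$, for any marked chord through $x$ parallel to another coordinate axis. Since $\E$ is compact it follows that $V$ is continuous on $B$. By \eqref{e:V}, the function $\nn\cdot V$ is affine on every segment in $B$ orthogonal to $\nn$.
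\medskip

\emph{The field is projective.} We deduce that $V$ agrees on $B$ with a field of the form
\begin{equation}\label{e:proj}
P(x)=a+Mx+(b\cdot x)\,x,
\end{equation}
where $a,b$ are vectors and $M$ is a matrix. The property just noted survives mollification on smaller balls, and the fields \eqref{e:proj} form a finite dimensional space. So we may assume that $V$ is smooth.

Then $\partial_d^2V$ is parallel to $d$ for every $d$. A quadratic map with this property is a linear form times $d$, so that
\[
\partial_i\partial_jV_k=b_i\delta_{jk}+b_j\delta_{ik}
\]
for some functions $b_i$, where $\delta_{jk}$ is the Kronecker symbol. Given $i$ and $l$, choose $j\notin\{i,l\}$. Then $\partial_lb_i=\partial_l\partial_i\partial_jV_j=\partial_j(\partial_l\partial_iV_j)=0$. So $b$ is constant and \eqref{e:proj} follows.

The component of $P$ normal to a line is affine along that line. Hence if $X-P$ is parallel to a marked edge on an interval, it is so along the whole edge. Applying this to marked chords shows that $V=P$ on $3B$. The balls have connected union, so the same $P$ serves for all of them. Every marked edge meets some $3B$ in an interval, so by \eqref{e:V} $X-P$ is parallel to the edge along its whole length. The two edges at a node are not parallel. Therefore the vector at every node $u$ of every member of $\E$ is $P(u)$.

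In particular $P$ vanishes at $a_0,\dots,a_4$. Now $P(x)=0$ exactly when $\hat x$ is an eigenvector of
\[
\begin{pmatrix}M&a\\-b^{\mathsf T}&0\end{pmatrix}.
\]
A $4\times4$ matrix with five eigenvectors, any four of them independent, is scalar. So this matrix is zero and $P=0$. This contradicts the presence of a vector of length 1, and the Claim is proved.
\medskip

\emph{The charts.} Fix a small $\delta\le\delta_0$ for which the Claim holds, and put $\B=\B_\delta$ and $\theta=\delta^2$. Let $p_t$ be a linear isotopy with $p_0$ within $\theta$ of $\B$. While the points $p_t(a_j)$ form a frame there is a unique chart $\phi_t$ taking them to the points $p_0(a_j)$, and its matrix can be chosen to vary continuously from the identity.

Consider the times $t'$ such that, for all $t\le t'$, these points form a frame, all nodes are in the domain of $\phi_t$, and $q_t=\phi_t\circ p_t$ is at distance less than $\delta$ from $p_0$. They form a relatively open interval in $[0,1]$ containing $0$. Let $t_0$ be its supremum.

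We check that the points $p_{t_0}(a_j)$ form a frame. For $t<t_0$ let $\mu_0(t),\dots,\mu_3(t)$ be the barycentric coordinates of $p_t(a_4)$ in the tetrahedron $p_t(a_0),\dots,p_t(a_3)$. Let $u$ be a node of the linked pair. As $\delta$ is small, $q_t(u)$ has barycentric coordinates $y_j(t)$, in the initial tetrahedron, which are bounded below by a positive constant. The coordinates of $p_t(u)$ in the moving tetrahedron are proportional to $y_j(t)\mu_j(t)/\mu_j(0)$. Suppose that the tetrahedron is degenerate at $t_0$, or that some $\mu_j$ tends to $0$ along a sequence $t\to t_0$. Then all the nodes of the linked pair are coplanar at time $t_0$. This is impossible, since disjoint coplanar polygons have linking number zero.

Thus $\phi_t$ extends continuously to $t_0$. By Section \ref{ss:charts} all nodes lie in its domain, and $q_t$, $0\le t\le t_0$, is a linear isotopy within distance $\delta$ of $p_0$. By the Claim the distance at $t_0$ is less than $\delta$. The interval is therefore closed as well as open, and so it is $[0,1]$.
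\end{proof}

\section{Appendix B}

{\bf The proof of Proposition \ref{p:gates}.}

\begin{proof}
\emph{From rules to clauses.} For each $k\in\bZ$ introduce a variable for each letter, called a \emph{letter token} at $k$. Introduce also a variable for each rule, called a \emph{rule token}, which covers the window starting at $k$ with the length of that rule. A token is \emph{present} if its variable is true. Let $\Phi$ be the set of clauses, each without repeated variables, expressing the following.
\medskip

(a) Each position carries a letter token or is covered by a rule token.

(b) No position carries two letter tokens.

(c) Distinct rule tokens that are present do not overlap.

(d) If a rule token is present and every position under it carries a letter token, then these letters spell one of the two sides of the rule.
\medskip

A word gives a Boolean solution with no rule tokens. Conversely we \emph{decode} a Boolean solution by reading the left side of the rule under each rule token, and the unique letter elsewhere. Decoding commutes with shifts.

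An \emph{$n$-flip} changes the sign of one variable and all its shifts by multiples of $n$. Suppose that two Boolean solutions of period $n$ differ by an $n$-flip. If it flips letter tokens then, by (a) and (b), these lie under rule tokens, and the decoded word does not change. If it flips rule tokens then, by (a), (c) and (d), the letters under them spell a side of the rule. The decoded word then changes by at most one $n$-move.

Choose $n_0$ so large that for $n\ge n_0$ no clause contains two variables from one class modulo $n$, and rule tokens spaced $n$ apart do not overlap. An $n$-move is then effected by $n$-flips through solutions: add the rule tokens, remove the old letters, add the new letters and remove the rule tokens.

Now let $x(t)$ be a path of real solutions of $\Phi$ of period $n$. Round each value to $1$ if it is positive and to $-1$ otherwise. Any Boolean assignment that agrees in sign with the nonzero values of $x(t)$ is a solution. The roundings at $t$ and at all nearby times are such assignments, so they are joined by $n$-flips through solutions. Since $[0,1]$ is connected the roundings of $x(0)$ and $x(1)$ are so joined, and their decodings are $n$-equivalent. If $x(1)$ has period $m$ then so does its decoding.
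\medskip

\emph{From clauses to gates.} For each clause $(l_1,\dots,l_r)$ of $\Phi$ introduce a \emph{bank} of new variables $y_1,\dots,y_r$ with the gates
\[
\Gamma_j=(y_{j-1},\,-y_j,\,l_j),\qquad1\le j\le r,
\]
where $y_0$ stands for $l_1$. Introduce a second bank $y'_1,\dots,y'_r$ in the same way, and a \emph{top gate} $(y_r,y'_r,y'_r)$. These gates form $\Psi$.

In a real solution of $\Psi$ one of $y_r,y_r'$ is positive. If $y_j>0$ then $y_{j-1}>0$ or $l_j>0$, and likewise for the second bank. So some $l_j$ is true. A solution of $\Psi$ thus restricts to a solution of $\Phi$.

A bank is \emph{off} if all its variables are false and all its pointers are at position 2. If $l_j$ is true, and the top gate points at the other bank, then an off bank can be \emph{set to $j$} as follows. Move the pointer of $\Gamma_j$ to position 3 and make $y_j$ true. Then, for $i=j+1,\dots,r$ in turn, move the pointer of $\Gamma_i$ to position 1 and make $y_i$ true. These steps can be reversed, and the only literal of $\Phi$ that they select is $l_j$.

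Say that the clause \emph{rests on $j$} if the first bank is set to $j$, the second is off and the top pointer is at position 1. If $l_{j'}$ is also true then we can pass to resting on $j'$. To do so, set the second bank to $j'$, move the top pointer to 2, turn off the first bank and set it to $j'$, move the top pointer back, and turn off the second bank.

Let $\sigma(\omega)$ be the state in which the tokens spell $\omega$ and every clause rests on its first true literal. This is a shift-invariant rule of finite range, and (ii) follows from the first part of the proof.

For (i), consider an $n$-flip between two solutions of $\Phi$, with $n\ge n_0$. It changes at most one literal in each clause, so each clause has a literal which is true both before and after. Make every clause rest on such a literal, perform the flip, and then make every clause rest on its first true literal. Different clauses have different banks, so all this can be done by $n$-steps.
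\end{proof}

\begin{thebibliography}{99}

\bibitem{abel} Z. Abel, E. D. Demaine, M. L. Demaine, S. Eisenstat, J. Lynch and T. B. Schardl, Who needs crossings?: Noncrossing linkages are universal, and deciding (global) rigidity is hard, arXiv:2510.17737.

\bibitem{ame} T. Andriamanalina, S. Mahmoudi and M. E. Evans, The untangling number as a measurement of entanglement complexity in 3-periodic networks, arXiv:2506.15252.

\bibitem{bab} I. A. Baburin, On the group-theoretical approach to the study of interpenetrating nets, Acta Cryst. A72 (2016), 366--375.

\bibitem{cal} J. A. Calvo, Geometric knot spaces and polygonal isotopy, J. Knot Theory Ramifications 10 (2001), 245--267.

\bibitem{del} O. Delgado-Friedrichs, Equilibrium placement of periodic graphs and convexity of plane tilings, Discrete Comput. Geom. 33 (2005), 67--81.

\bibitem{fmqs} S. Friedl, L. Munser, J. P. Quintanilha and Y. Santos Rego, Canonical decompositions and algorithmic recognition of spatial graphs, arXiv:2105.06905.

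\bibitem{hd} R. A. Hearn and E. D. Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, Theoret. Comput. Sci. 343 (2005), 72--96.

\bibitem{km} M. Kapovich and J. J. Millson, Universality theorems for configuration spaces of planar linkages, Topology 41 (2002), 1051--1107.

\bibitem{kmmy} Y. Kotorii, S. Mahmoudi, E. A. Matsumoto and K. Yoshida, On the isotopies of tangles in periodic 3-manifolds using finite covers, arXiv:2505.20940.

\bibitem{rcsr} M. O'Keeffe, M. A. Peskov, S. J. Ramsden and O. M. Yaghi, The Reticular Chemistry Structure Resource (RCSR) database of, and symbols for, crystal nets, Acc. Chem. Res. 41 (2008), 1782--1789.

\bibitem{post} E. L. Post, Recursive unsolvability of a problem of Thue, J. Symbolic Logic 12 (1947), 1--11.

\bibitem{pbp} S. C. Power, I. A. Baburin and D. M. Proserpio, Isotopy classes for 3-periodic net embeddings, Acta Cryst. A76 (2020), 275--301. Numbered references are to arXiv:1910.07744.

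\bibitem{rot} J. J. Rotman, \emph{An Introduction to the Theory of Groups}, 4th edition, Springer, 1995.

\bibitem{sta} M. Starbird, A complex which cannot be pushed around in $E^3$, Proc. Amer. Math. Soc. 63 (1977), 363--367.

\bibitem{whi} W. Whiteley, Rigidity and polarity II: Weaving lines and tensegrity frameworks, Geom. Dedicata 30 (1989), 255--279.

\bibitem{wro} M. Wrochna, Reconfiguration in bounded bandwidth and treedepth, arXiv:1405.0847.

\end{thebibliography}

\end{document}
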